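\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\Hi}{\mathcal H}
\newcommand{\K}{\mathcal K_\phi}
\newcommand{\J}{\mathcal J}
\newcommand{\m}{\mathfrak m_\phi}
\newcommand{\Nan}{\mathcal N_{\mathrm{an}}}
\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\nn}{\mathbb N}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Tr}{\operatorname{Tr}}
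\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ess}{\mathrm{ess}}

\begin{document}
\title{Modular index theory without Lipschitz regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaad constructed a Chern character and proved a twisted index formula for Lipschitz regular modular spectral triples over semifinite von Neumann algebras. We extend both results to arbitrary von Neumann algebras and investigate when Lipschitz regularity can be omitted. If the twist is the analytic continuation of a one-parameter group, then the phase of the Dirac operator always has compact commutators. If the twisted commutators grow at most like $e^{\kappa|t|}$ along the group, then the Chern character of a $p$-summable triple exists in degree $n$ when $n+1\geq p\max\{1,\kappa/\pi\}$, with strict inequality for $\kappa=\pi$. This range is optimal. For twists of exponential type on algebras without compact elements, the Chern character exists in some degree if and only if the twist satisfies a positivity condition which does not involve the Dirac operator. We show by examples that the index formula fails for general twists, and that no criterion of this kind can cover all twists.
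\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We begin with the notion of a modular $\theta$-spectral triple $\D=(\A,\N,D)$, as introduced by Kaad in \cite{Kaa11}. It differs from a spectral triple in two ways. The resolvent of $D$ is measured by a weight $\phi$ on a von Neumann algebra $\N$, with modular group $\{\sigma_t\}$. Furthermore, following Connes and Moscovici \cite{CM}, the operators required to be bounded are the twisted commutators
\[
d(x):=Dx-\theta(x)D,\qquad x\in\A,
\]
where $\theta$ is an automorphism of $\A$. The triple is \emph{Lipschitz regular} when the operators $|D|x-\theta(x)|D|$ are bounded as well.

Let $P=E_D([0,\infty))$, let $F=2P-1$ be the phase, and put $\B=\{b\in\A\mid [F,b]=0\}$. Let $\gamma$ be the grading operator, with $\gamma=1$ in the odd case. A degree $n$ is always taken to have the parity of the triple. We call $n$ \emph{admissible} when the following holds.
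\begin{enumerate}
\item[(C)] The products $[F,x_0]\cdots[F,x_n]$, $x_l\in\A$, lie in the domain of $\phi$, and
\[
\Ch^n_\phi(\D)(x_0,\ldots,x_n):=\tfrac12\phi\big(\gamma F[F,x_0]\cdots[F,x_n]\big)
\]
is a $\B$-reduced $\sigma_i$-twisted cyclic cocycle.
\item[(I)] If $n=2m-1$ is odd, then every right $\B$-modular unitary $u$ satisfies
\[
\Ind_\phi(PuP)=\frac{(-1)^{m+1}}{2^{2m-1}}\big\langle \Ch^\phi_{2m-1}(u),\Ch_\phi^{2m-1}(\D)\big\rangle .
\]
\end{enumerate}
The terminology is recalled in Sections \ref{s:chern} and \ref{s:index}. The two main theorems of \cite{Kaa11} provide this cocycle and this index formula for $n+1\geq p$ when $\D$ is $p$-summable and Lipschitz regular and $\N$ is semifinite. In that paper the weight is evaluated by means of derived $L^p$-spaces, the twisted commutators are assumed analytic, and $\B$ is replaced by a subalgebra which commutes with $D$ and is fixed by $\{\sigma_t\}$.

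Lipschitz regularity is a real restriction, even for $\theta=\mathrm{Id}$, see \cite{McI}. It concerns the operator $|D|$, which is rarely explicit. We therefore ask:

\medskip
\emph{Do the Chern character and the index formula survive without Lipschitz regularity?}
\medskip

Let us say that $\theta$ is \emph{analytic} when $\theta=\beta_{-i}$ for a group $\{\beta_z\}_{z\in\cc}$ of automorphisms of $\A$ whose orbits are entire and bounded on horizontal strips in operator norm. This is a form of the condition (1PG) in \cite{CM}. No relation between $\beta$ and $\sigma$ is required. The twist has \emph{growth} $\kappa\geq0$ when
\[
\|d(\beta_t(x))\|\leq C_x\,e^{\kappa|t|},\qquad t\in\rr,\ x\in\A .
\]
We write $\K$ for the norm closure of the domain of $\phi$. For the operator trace this is the ideal of compact operators.

\begin{theorem}\label{t:main}
Let $\D$ be a $p$-summable modular $\theta$-spectral triple over an arbitrary von Neumann algebra.
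\begin{enumerate}
\item If $\theta$ is analytic of growth $\kappa$, then $n$ is admissible whenever
\[
n+1\geq p\cdot\max\{1,\kappa/\pi\}\quad(\kappa\neq\pi),\qquad\quad n+1>p\quad(\kappa=\pi).
\]
For every $p\geq1$ and $\kappa\geq0$ there are examples of both parities in which no other degree is admissible.
\item If $\theta$ is analytic, with no assumption on the growth, then $[F,x]\in\K$ for all $x\in\A$, and the twisted indices are finite. It can happen that no degree is admissible.
\item If $\D$ is Lipschitz regular, then $n$ is admissible whenever $n+1\geq p$.
\end{enumerate}
\end{theorem}

The third assertion is Kaad's result with the auxiliary assumptions removed. For the operator trace, the second assertion shows that every twisted spectral triple with an analytic twist defines a $K$-homology class. The first assertion applies to the twist in each of the examples of \cite{Kaa11}:

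\begin{cor}\label{c:modular}
Suppose that $\theta=\sigma_{-is}$ for some $s\in\rr$. Then every degree with $n+1\geq p$ is admissible, with no further hypothesis.
\end{cor}

A general automorphism does not embed in a one-parameter group, so we also ask:

\medskip
\emph{Which property of the twist is responsible for the index theory?}
\medskip

We say that $\D$ has \emph{exponential type} $R\geq1$ when $\A$ is generated by a selfadjoint set of elements $x$ with
\begin{equation}\label{eq:exptype}
\|\theta^n(x)\|+\|d(\theta^n(x))\|\leq C_xR^n,\qquad n\geq0 .
\end{equation}
This holds, for instance, when $\theta$ preserves a finite dimensional selfadjoint generating subspace, or when $\theta$, $d$ and the representation are bounded for some norm on $\A$. The series $e^{-s\theta}(x):=\sum_{n\geq0}(-s)^n\theta^n(x)/n!$ then converges in norm for every $x\in\A$. We call $\theta$ \emph{positive} when $\sup_{s\geq0}\|e^{-s\theta}(x)\|<\infty$ for every $x\in\A$.

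\begin{theorem}\label{t:positive}
Let $\D$ be $p$-summable and of exponential type $R$, and suppose that the norm closure of $\A$ meets $\K$ only in $0$. The following are equivalent:
\begin{enumerate}
\item $\theta$ is positive.
\item $[F,x]\in\K$ for all $x\in\A$.
\item Some degree is admissible.
\item Every degree with $n+1\geq(8R+2)p$ is admissible.
\end{enumerate}
Without the assumption on $\K$ we still have $(1)\Rightarrow(4)\Rightarrow(3)\Rightarrow(2)$, and $(2)$ is equivalent to positivity modulo $\K$.
\end{theorem}

Thus the existence of the Chern character is decided by the normed algebra and its twist alone. We do not claim that the constant $8R+2$ is optimal.

One would of course prefer a theorem with no condition on the twist or, failing that, a criterion which covers all twists. Neither exists.

\begin{theorem}\label{t:nogo}
The following phenomena occur for the operator trace.
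\begin{enumerate}
\item There is a finitely summable odd twisted spectral triple and two unitaries for which $PuP$ is Fredholm, such that no cyclic cocycle and no $K$-homology class of the algebra computes both indices.
\item There is a pair $(\A,\theta)$ with two twisted spectral triples, $p$-summable for all $p$, which induce the same norm and the same essential norm on $\A$ and have $d=0$. The first is Lipschitz regular. The phase of the second does not have compact commutators.
\end{enumerate}
\end{theorem}

Let us describe the relation to earlier work. Connes and Moscovici obtain a Fredholm module from the phase under Lipschitz regularity \cite[Proposition 3.2]{CM}. In the even case they avoid this assumption by using a different cocycle, built from $D^{-1}d(x)$, see also \cite{PW}. That construction does not treat the phase or the odd case. Goffeng, Mesland and Rennie point out that it is unclear whether general twisted cycles carry index data \cite[Section 1.1]{GMR}. Theorem \ref{t:nogo}(1) shows that odd ones need not, if the data are to agree with the usual ones on untwisted subalgebras. For $\theta=\mathrm{Id}$ and a trace, summability of the commutators without Lipschitz regularity is known, see Potapov and Sukochev \cite{PS}. For twists coming from conformal factors, $KK$-classes are constructed without Lipschitz regularity by Kaad \cite{Kaa21} and by Masters and Rennie \cite{MR}. These two papers work with Hilbert modules, which we do not consider. Finally, Rennie, Sitarz and Yamashita \cite{RSY} define modular Fredholm modules over arbitrary von Neumann algebras, taking summability of the commutators as an axiom. Here we derive it from the Dirac operator.

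Our method is to cut operators into dyadic blocks along the spectrum of $|D|$. Sections \ref{s:mss} to \ref{s:index} show that one estimate on the blocks of $[F,x]$ implies admissibility, without any use of $L^p$-spaces. The estimate is proved in Sections \ref{s:analytic} and \ref{s:positive}. The last three sections contain the examples.

\section{Modular spectral triples}\label{s:mss}
Let $\N$ be a von Neumann algebra on a Hilbert space $\Hi$ and let $\phi$ be a normal faithful weight on $\N$ which is semifinite on its centralizer $\N^\sigma$. We write $\Nan$ for the entire elements of the modular group. The domain $\m$ of $\phi$ is the span of the positive elements of finite weight. It is a $*$-algebra, and it contains $X^*Y$ whenever $\phi(X^*X)$ and $\phi(Y^*Y)$ are finite. We shall use the following standard fact, see \cite[Section 3]{PT} or \cite[Section VIII.2]{Tak}: for $T\in\m$ and $y\in\Nan$,
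\begin{equation}\label{eq:kms}
yT,\ Ty\in\m\qquad\text{and}\qquad\phi(Ty)=\phi(\sigma_i(y)T).
\end{equation}
In particular $\K=\overline{\m}$ is an ideal in the $C^*$-algebra $\overline{\Nan+\K}$. We put $\|T\|_{\ess}=\operatorname{dist}(T,\K)$.

The next definition is that of \cite[Section 5]{Kaa11}, except that $\N$ need not be semifinite and $d(x)$ need not be analytic.

\begin{dfn}
A \emph{modular $\theta$-spectral triple} $\D=(\A,\N,D)$ consists of a unital $*$-subalgebra $\A\subseteq\Nan$ which is invariant under all $\sigma_z$, an algebra automorphism $\theta$ of $\A$, and a selfadjoint operator $D$ affiliated with $\N^\sigma$, such that
\begin{enumerate}
\item each $x\in\A$ preserves the domain of $D$, and $d(x)$ extends to a bounded operator;
\item the spectral projections of $D$ for bounded intervals have finite weight.
\end{enumerate}
It is \emph{$p$-summable}, $p\geq1$, when $\phi((1+|D|)^{-p})<\infty$. It is \emph{even} when we are given a selfadjoint unitary $\gamma\in\N^\sigma$ which commutes with $\A$ and anticommutes with $D$, and \emph{odd} otherwise. In the even case we take $D$ to be injective, so that $\gamma F=-F\gamma$.
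\end{dfn}

Replacing $D$ by $D+F$ leaves $F$ unchanged, replaces $|D|$ by $|D|+1$, and adds $Fx-\theta(x)F$ to $d(x)$. This affects none of our hypotheses. We may and will assume in Sections \ref{s:mss} to \ref{s:positive} that $|D|\geq1$. Put
\[
e_j=E_{|D|}\big([2^j,2^{j+1})\big),\qquad T_{jk}=e_jTe_k,\qquad j,k\geq0 .
\]
Every block $T_{jk}$ of an element $T\in\N$ lies in $\m$. For $l\in\zz$ we define the diagonal $T^{(l)}=\sum_kT_{k+l,k}$, which has norm $\sup_k\|T_{k+l,k}\|$. The letter $C$ denotes a constant which may depend on the operators involved, but never on block indices.

\begin{lemma}\label{l:decay}
For $x\in\A$ we have $\|x_{jk}\|\leq C2^{-|j-k|}$. In particular $x=\sum_lx^{(l)}$ in norm.
\end{lemma}
\begin{proof}
We have $Dx_{jk}=\theta(x)_{jk}D+d(x)_{jk}$, so
\[
\|x_{jk}\|\leq2^{-j}\big(2^{k+1}\|\theta(x)\|+\|d(x)\|\big).
\]
This proves the claim for $j\geq k$. For $j<k$ apply it to $x^*$.
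\end{proof}

\begin{dfn}
Let $0<r\leq1$. An operator $T\in\N$ \emph{decays at rate $r$} when
\[
\|T_{jk}\|\leq C2^{-r(j+k)/2},\qquad j,k\geq0 .
\]
The triple is \emph{$r$-regular} when $[F,x]$ decays at rate $r$ for all $x\in\A$.
\end{dfn}

\begin{lemma}\label{l:module}
The operators which decay at rate $r$ form a bimodule over the algebra $\widetilde\A$ generated by $\A$, $F$ and $\gamma$. To prove $r$-regularity it suffices to estimate $[F,x]_{jk}$ for $j\geq k$ and for $x$ in a selfadjoint generating set.
\end{lemma}
\begin{proof}
The operators $F$ and $\gamma$ commute with each $e_j$. For $x\in\A$, Lemma \ref{l:decay} gives
\[
\|(xT)_{jk}\|\leq C\sum_l2^{-|j-l|}2^{-r(l+k)/2}\leq C2^{-r(j+k)/2}\sum_l2^{-|j-l|/2},
\]
and $Tx$ is treated in the same way. The last assertion follows from the Leibniz rule and the identity $[F,x]^*=-[F,x^*]$.
\end{proof}

\begin{lemma}\label{l:lip}
A Lipschitz regular triple is $1$-regular.
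\end{lemma}
\begin{proof}
As in \cite[Proposition 3.2]{CM} we have $|D|[F,x]=d(x)-(|D|x-\theta(x)|D|)F$. Hence $\|[F,x]_{jk}\|\leq C2^{-j}$, and Lemma \ref{l:module} applies.
\end{proof}

\section{The Chern character}\label{s:chern}
In this section $\D$ is $p$-summable, and $r\in(0,1]$ and $n\geq0$ satisfy $r(n+1)\geq p$. Let $\J_r$ consist of those $T\in\Nan$ for which $\sigma_z(T)$ decays at rate $r$ for each $z\in\cc$. This is a bimodule over $\widetilde\A$ by Lemma \ref{l:module}. The following result takes the place of the H\"older inequality for derived $L^p$-spaces in \cite{Kaa11}.

\begin{prop}\label{p:holder}
Let $T_0,\ldots,T_n\in\J_r$ and $a\in\widetilde\A$. Then $T_0\cdots T_n\in\m$ and
\begin{equation}\label{eq:cyc}
\phi(aT_0\cdots T_n)=\phi\big(\sigma_i(T_n)\,aT_0\cdots T_{n-1}\big).
\end{equation}
\end{prop}
\begin{proof}
For a multi-index $J=(j_0,\ldots,j_{n+1})$ put
\[
t_J=(T_0)_{j_0j_1}\cdots(T_n)_{j_nj_{n+1}},\qquad w_J=\prod_{l=0}^n2^{-r(j_l+j_{l+1})/2},\qquad m(J)=\min_lj_l .
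\]
Then $T_0\cdots T_n=\sum_Jt_J$, with absolute convergence in norm. Summing geometric series we find that $\sum_{m(J)=m}w_J\leq C2^{-r(n+1)m}\leq C2^{-pm}$. By $p$-summability,
\begin{equation}\label{eq:sum}
\sum_Jw_J\big(1+\phi(e_{m(J)})\big)<\infty .
\end{equation}

Fix $J$ and write $m=m(J)$. Cutting the product at a place where the minimum is attained, we write $t_J=Ae_mB$, where an empty product is $1$. Let $w_J=w_Aw_B$ be the corresponding factorization. Then $\|\sigma_z(A)\|\leq Cw_A$ and $\|\sigma_z(B)\|\leq Cw_B$ for $z\in\{0,i,-i\}$. By \eqref{eq:kms},
\[
\phi(B^*e_mB)=\phi\big(e_m\sigma_i(B)B^*e_m\big)\leq Cw_B^2\,\phi(e_m),
\]
and likewise $\phi(Ae_mA^*)\leq Cw_A^2\,\phi(e_m)$. Put
\[
X_J=(w_B/w_A)^{1/2}e_mA^*,\qquad Y_J=(w_A/w_B)^{1/2}e_mB .
\]
Then $t_J=X_J^*Y_J$. Both $X_J^*X_J$ and $Y_J^*Y_J$ have norm at most $Cw_J$ and weight at most $Cw_J\phi(e_m)$. By \eqref{eq:sum} and normality, each of the four series
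\[
Z_\nu=\sum_J(Y_J+i^\nu X_J)^*(Y_J+i^\nu X_J),\qquad\nu=0,1,2,3,
\]
converges in norm to a positive element of finite weight, and its weight may be computed term by term. Hence $T_0\cdots T_n=\frac14\sum_\nu i^\nu Z_\nu$ belongs to $\m$, and
\[
\phi(T_0\cdots T_n)=\sum_J\phi(t_J)
\]
with absolute convergence.

By \eqref{eq:kms} we have $\phi(t_J)=0$ unless $j_0=j_{n+1}$. In the remaining terms, \eqref{eq:kms} allows us to move the last block to the front at the cost of applying $\sigma_i$ to it. Summing over $J$ proves \eqref{eq:cyc} for $a=1$. For general $a$ we use that $\phi(aT_0\cdots T_n)=\phi(T_0\cdots T_n\sigma_{-i}(a))$ and that $T_n\sigma_{-i}(a)\in\J_r$.
\end{proof}

\begin{remark}
The proof shows that $\phi(T)=\sum_j\phi(T_{jj})$ for $T=T_0\cdots T_n$. The same formula holds for the functional on the derived $L^1$-space of \cite{Kaa11}. Our Chern character therefore agrees with Kaad's whenever the latter is defined.
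\end{remark}

We recall from \cite[Section 3]{Kaa11} that an $(n+1)$-linear form $\chi$ on $\A$ is a \emph{$\B$-reduced $\sigma_i$-twisted cyclic cocycle} when
\begin{enumerate}
\item it vanishes if one argument lies in $\B$, it is $\B$-balanced between neighbouring arguments, and $\chi(x_0,\ldots,x_nb)=\chi(\sigma_i(b)x_0,\ldots,x_n)$ for $b\in\B$;
\item $\chi(x_0,\ldots,x_n)=(-1)^n\chi(\sigma_i(x_n),x_0,\ldots,x_{n-1})$;
\item $\chi\circ b_{\sigma_i}=0$, where $b_{\sigma_i}$ is the Hochschild boundary with $x_{n+1}x_0$ replaced by $\sigma_i(x_{n+1})x_0$ in the last term.
\end{enumerate}
Note that our algebra $\B$ is invariant under all $\sigma_z$, because $F\in\N^\sigma$. Given Proposition \ref{p:holder}, the next proof is the usual computation, as in \cite{Con,Kaa11}.

\begin{prop}\label{p:chern}
Suppose that $\D$ is $r$-regular and that $n$ has the parity of $\D$. Then condition \textup{(C)} holds.
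\end{prop}
\begin{proof}
Write $\delta x=[F,x]$ and $\Gamma=\gamma F$. Since $\sigma_z(\delta x)=\delta\sigma_z(x)$ and $\sigma_z(x)\in\A$, we have $\delta x\in\J_r$. So the products lie in $\m$. Property (1) follows from the Leibniz rule and \eqref{eq:kms}. Property (2) follows from \eqref{eq:cyc} and the relation $\Gamma\,\delta x=(-1)^n\delta x\,\Gamma$.

For (3), put $y=\sigma_i(x_{n+1})$ and $\omega=\delta x_1\cdots\delta x_n$. By the Leibniz rule the sum telescopes, and we get
\[
\begin{split}
&2\,(\Ch^n_\phi(\D)\circ b_{\sigma_i})(x_0,\ldots,x_{n+1})\\
&\quad=\phi(\Gamma x_0\,\omega\,\delta x_{n+1})+(-1)^n\phi(\Gamma\,\delta x_0\,\omega\,x_{n+1})-(-1)^n\phi(\Gamma\,\delta(yx_0)\,\omega)\\
&\quad=(-1)^n\phi\big((\Gamma\,\delta y\,x_0+y\,\Gamma\,\delta x_0-\Gamma\,\delta(yx_0))\,\omega\big)\\
&\quad=(-1)^{n+1}\phi(\gamma\,\delta y\,\delta x_0\,\omega).
\end{split}
\]
The last operator lies in $\m$ and anticommutes with the unitary $F\in\N^\sigma$. Its weight is therefore zero.
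\end{proof}

\section{The twisted index pairing}\label{s:index}
Let $\D$ be odd. We extend $\phi$, $\sigma_t$ and $F$ to matrices in the usual way, without changing the notation.

A unitary $u\in M_N(\A)$ is \emph{right $\B$-modular} when $g_z:=u^*\sigma_z(u)\in M_N(\B)$ for all $z\in\cc$. By analytic continuation this says exactly that
\[
Q:=uPu^*\in M_N(\N)^\sigma .
\]
The chain $\Ch^\phi_{2m-1}(u)$ is the generalized trace of $u\otimes u^*\otimes\cdots\otimes u\otimes u^*$, with $2m$ factors. It is a reduced cycle, since every term in its boundary contains one of the elements $1$ or $\sigma_i(u^*)u=\sigma_i(g_{-i})$ of $M_N(\B)$. Under condition (C) its pairing with the Chern character is
\begin{equation}\label{eq:pair}
\big\langle\Ch^\phi_{2m-1}(u),\Ch_\phi^{2m-1}(\D)\big\rangle=\tfrac12\phi\big(F([F,u][F,u^*])^m\big).
\end{equation}

Let $K_{PuP}$ be the projection onto the kernel of $PuP+1-P$. The \emph{twisted index} is
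\[
\Ind_\phi(PuP):=\phi(uK_{PuP}u^*)-\phi(K_{Pu^*P}).
\]
In \cite{Kaa11} the elements $g_z$ lie in the centralizer, and the first term is computed with the weight $\phi(g_{-i}^{1/2}\cdot g_{-i}^{1/2})$. In that situation this weight equals $\phi(u\cdot u^*)$ by \eqref{eq:kms}, so the definitions agree.

Put $S=P-Q$. Then
\begin{equation}\label{eq:proj}
\begin{split}
K_{Pu^*P}&=P\wedge(1-Q)=E_S(\{1\}),\\
uK_{PuP}u^*&=Q\wedge(1-P)=E_S(\{-1\}).
\end{split}
\end{equation}
So the twisted index is the index of a pair of projections in the centralizer. This is the viewpoint of Carey, Phillips and Rennie \cite{CPR}, and it lets us use the argument of Avron, Seiler and Simon \cite{ASS}.

\begin{prop}\label{p:index}
If $[F,x]\in\K$ for all $x\in\A$, then both terms in the twisted index are finite. Furthermore, condition \textup{(C)} implies condition \textup{(I)}.
\end{prop}
\begin{proof}
We have $[F,u]=2Su$ and $[F,u^*]=-2u^*S$. Under the first hypothesis $S\in\K$, so there is a selfadjoint $T\in\m$ with $\|S-T\|<1/2$. The projections $f_\pm=E_S(\{\pm1\})$ then satisfy $f_\pm\leq\pm2f_\pm Tf_\pm$, and the right hand side is in $\m$.

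Now assume (C) in degree $2m-1$. Then $S^{2m}\in\m$, and the pairing \eqref{eq:pair} equals $\frac12(-4)^m\phi(FS^{2m})$. Put $V=1-P-Q$. Then $F=S-V$, $SV=-VS$ and $S^2+V^2=1$. All these operators lie in the centralizer, where $\phi$ is a trace.

The operator $v=\operatorname{sign}(S)$ anticommutes with $V$ and satisfies $S^{2m}v^2=S^{2m}$. Hence
\[
\phi(VS^{2m})=\phi(vVS^{2m}v)=-\phi(VS^{2m}),
\]
and this number is zero. In the same way $w=\operatorname{sign}(V)$ anticommutes with $S$, so that $\phi(S^{2m+1}w^2)=0$. Since $1-w^2=f_++f_-$, we conclude from \eqref{eq:proj} that
\[
\phi(FS^{2m})=\phi(S^{2m+1})=\phi(f_+)-\phi(f_-)=-\Ind_\phi(PuP).\qedhere
\]
\end{proof}

\begin{cor}\label{c:adm}
If $\D$ is $p$-summable and $r$-regular, then every degree with $n+1\geq p/r$ is admissible.
\end{cor}

Together with Lemma \ref{l:lip} this proves Theorem \ref{t:main}(3).

\section{Analytic twists}\label{s:analytic}
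In this section $\theta=\beta_{-i}$ is analytic. We shall recover the off-diagonal corners of $x$ from the twisted commutators along the orbit of $x$. For trivial $\beta$ the contour integral below reduces to a classical solution formula for the equation $AX+XB=Y$ with $A,B>0$, which is familiar from modular theory \cite{vD} and from double operator integrals \cite{PS}. The point here is that the same integral works when the group $\beta$ is run against the group $|D|^{it}$, although the two need not commute.

\begin{lemma}\label{l:strip}
Let $x\in\A$ and $0<a<1$. For all $j\geq k$ we have
\begin{equation}\label{eq:strip}
\|[F,x]_{jk}\|\leq C\,2^{a(j-k)}\int_\rr\min\big\{1,2^{-j}\|d(\beta_{t+ia}(x))\|\big\}\,e^{-\pi|t|}\,dt .
\end{equation}
\end{lemma}
\begin{proof}
The function $t\mapsto\|d(\beta_{t+ia}(x))\|$ is the supremum of the norms of the compressions by $e_0+\cdots+e_l$. It is thus lower semicontinuous, and the integral makes sense. Consider
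\[
G(z)=|D|^{-iz}\,P\,\beta_z(x)_{jk}\,(1-P)\,|D|^{iz}.
\]
Since $|D|$ is bounded and invertible on the ranges of $e_j$ and $e_k$, the function $G$ is entire and bounded on horizontal strips. We integrate $G(z)/\sinh(\pi z)$ around the strip $a-1\leq\operatorname{Im}z\leq a$. The only pole is at $0$, and $\sinh\pi(z-i)=-\sinh\pi z$. Therefore
\begin{equation}\label{eq:residue}
Px_{jk}(1-P)=G(0)=\frac i2\int_\rr\frac{G(t+ia)+G(t+ia-i)}{\sinh\pi(t+ia)}\,dt .
\end{equation}
Now $\beta_{z-i}=\theta\circ\beta_z$, while $PD=P|D|$ and $D(1-P)=-|D|(1-P)$. It follows that
\[
\begin{split}
G(z)+G(z-i)&=|D|^{-iz-1}P\big(|D|\,\beta_z(x)_{jk}+\theta(\beta_z(x))_{jk}\,|D|\big)(1-P)|D|^{iz}\\
&=|D|^{-iz-1}P\,d(\beta_z(x))_{jk}\,(1-P)|D|^{iz}.
\end{split}
\]
For $z=t+ia$ this has norm at most
\[
2^{-(1-a)j-ak}\|d(\beta_z(x))_{jk}\|=2^{a(j-k)}\,2^{-j}\|d(\beta_z(x))_{jk}\| .
\]
Since $j\geq k$ and the orbit is bounded on strips, we also have
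\[
\|d(\beta_z(x))_{jk}\|\leq2^{j+1}\big(\|\beta_z(x)\|+\|\beta_{z-i}(x)\|\big)\leq C2^j .
\]
Finally $|\sinh\pi(t+ia)|^{-1}\leq Ce^{-\pi|t|}$. So \eqref{eq:residue} gives the required bound for $Px_{jk}(1-P)$. Exchanging $P$ and $1-P$ only changes a sign in the computation. The lemma follows because $[F,x]=2Px(1-P)-2(1-P)xP$.
\end{proof}

\begin{prop}\label{p:compact}
We have $[F,x]\in\K$ for all $x\in\A$.
\end{prop}
\begin{proof}
Fix $l\geq0$. By \eqref{eq:strip} and dominated convergence, $\|[F,x]_{k+l,k}\|\to0$ as $k\to\infty$. Thus $[F,x]^{(l)}$ is a norm limit of finite sums of blocks and lies in $\K$. Taking adjoints gives the same for $l<0$. By Lemma \ref{l:decay}, $[F,x]=\sum_l[F,x]^{(l)}$ in norm.
\end{proof}

\begin{prop}\label{p:growth}
If $\theta$ has growth $\kappa\neq\pi$, then $\D$ is $r$-regular with $r=1$ for $\kappa<\pi$ and $r=\pi/\kappa$ for $\kappa>\pi$.
\end{prop}
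\begin{proof}
Take $a=r/2$ in Lemma \ref{l:strip} and apply the growth condition to $\beta_{ia}(x)\in\A$. The integral in \eqref{eq:strip} is at most
\[
C\int_0^\infty\min\{1,2^{-j}e^{\kappa t}\}\,e^{-\pi t}\,dt\leq C2^{-rj}.
\]
This is immediate for $\kappa<\pi$. For $\kappa>\pi$ it follows by splitting the integral at $t=j\log(2)/\kappa$. Hence $\|[F,x]_{jk}\|\leq C2^{r(j-k)/2-rj}=C2^{-r(j+k)/2}$ for $j\geq k$, and Lemma \ref{l:module} applies.
\end{proof}

A twist of growth $\pi$ has growth $\kappa$ for every $\kappa>\pi$. The positive assertions of Theorem \ref{t:main}(1) and (2) thus follow from Propositions \ref{p:compact}, \ref{p:growth} and \ref{p:index} and Corollary \ref{c:adm}. The negative assertions are proved in Section \ref{s:ex2}.

\begin{proof}[Proof of Corollary \ref{c:modular}]
Put $\beta_z=\sigma_{sz}$. The orbits are bounded on strips because each $\sigma_t$ is isometric. Since $D$ is affiliated with $\N^\sigma$, we have $d(\sigma_t(x))_{jk}=\sigma_t(d(x)_{jk})$ for all $j,k$, and so $\|d(\sigma_t(x))\|=\|d(x)\|$. The twist therefore has growth $0$.
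\end{proof}

\section{Positive twists}\label{s:positive}
We now drop the assumption that $\theta$ is analytic. For $T\in\N$ put $T_\pm=\frac12(T\pm FTF)$, so that $[F,T]=2FT_-$. The idea is that $\theta$ acts asymptotically with positive spectrum on $x_+$ and with negative spectrum on $x_-$. The series $e^{-s\theta}$ distinguishes between the two.

Let $M=\sum_j2^{-j}|D|e_j\in\N^\sigma$, so that $1\leq M\leq2$. Define $W:\N\to\N$ by $W(T)=MTM^{-1}$. This map preserves $\K$, and it commutes with taking blocks and with $T\mapsto T_\pm$. It is a product of two commuting operators with spectra in $[1,2]$ and $[1/2,1]$. Its spectrum is thus contained in $[1/2,2]$, and the spectral radius formula gives
\begin{equation}\label{eq:W}
\|e^{-sW}\|\leq Ce^{-s/4},\qquad s\geq0 .
\end{equation}
The same bound holds on $\N/\K$. From $\theta(x)_{jk}=Dx_{jk}D^{-1}-d(x)_{jk}D^{-1}$ we obtain
\begin{equation}\label{eq:block}
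\big\|(\theta(x)_\pm)_{jk}\mp2^{j-k}W\big((x_\pm)_{jk}\big)\big\|\leq2^{-k}\|d(x)\|,\qquad x\in\A .
\end{equation}

\begin{prop}\label{p:criterion}
Let $x\in\A$ satisfy $\|\theta^n(x)\|^{1/n}=o(n)$ as $n\to\infty$. Then
\[
[F,x]\in\K\quad\Longleftrightarrow\quad\sup_{s\geq0}\|e^{-s\theta}(x)\|_{\ess}<\infty .
\]
\end{prop}
\begin{proof}
Let $U_t=\sum_je^{ijt}e_j\in\N^\sigma$ and let $y\in\overline\A$. By Lemma \ref{l:decay} the function $t\mapsto U_tyU_t^*$ is norm continuous. Its Fourier coefficients are the diagonals $y^{(l)}$. Conjugation by $U_t$ and by $F$ preserves $\|\cdot\|_{\ess}$. Using Fej\'er's theorem for the last inequality, we get
\begin{equation}\label{eq:fejer}
\|y_\pm^{(l)}\|_{\ess}\leq\|y_\pm\|_{\ess}\leq\|y\|_{\ess}\leq\sum_{l'\in\zz}\|y^{(l')}\|_{\ess}.
\end{equation}

The errors in \eqref{eq:block} are summable along each diagonal. Hence $\theta(y)_\pm^{(l)}\equiv\pm2^lW(y^{(l)}_\pm)$ modulo $\K$ for all $y\in\A$. By hypothesis, the series defining $x_s:=e^{-s\theta}(x)\in\overline\A$ converges in norm. Therefore
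\begin{equation}\label{eq:flow}
(x_s)^{(l)}_\pm\equiv e^{\mp s2^lW}\big(x^{(l)}_\pm\big)\pmod{\K}.
\end{equation}

Suppose that $\|x_s\|_{\ess}$ is bounded. Then \eqref{eq:W}, \eqref{eq:fejer} and \eqref{eq:flow} show that
\[
\|x_-^{(l)}\|_{\ess}=\big\|e^{-s2^lW}\big((x_s)_-^{(l)}\big)\big\|_{\ess}\leq Ce^{-s2^l/4},\qquad s\geq0 .
\]
So every diagonal of $x_-$ lies in $\K$, and $x_-\in\K$ by Lemma \ref{l:decay}.

Conversely, suppose that $x_-\in\K$. Then $x_-^{(l)}\in\K$ by \eqref{eq:fejer}. Now \eqref{eq:flow}, \eqref{eq:W} and Lemma \ref{l:decay} give $\|(x_s)^{(l)}\|_{\ess}\leq C2^{-|l|}$, uniformly in $s\geq0$. We conclude by summing over $l$ in \eqref{eq:fejer}.
\end{proof}

\begin{prop}\label{p:rate}
If $\D$ has exponential type $R$ and $\theta$ is positive, then $\D$ is $r$-regular with $r=1/(8R+2)$.
\end{prop}
\begin{proof}
Let $x$ be a generator satisfying \eqref{eq:exptype}. Fix $j\geq k$ and put $\lambda=2^{j-k}\geq1$ and $y(s)=(e^{-s\theta}(x)_-)_{jk}$. We differentiate the series and apply \eqref{eq:block} to each $\theta^n(x)$. This gives
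\[
y'(s)=\lambda W(y(s))+\eta(s),\qquad\|\eta(s)\|\leq C2^{-k}e^{Rs},
\]
and consequently
\[
y(0)=e^{-s\lambda W}y(s)-\int_0^se^{-t\lambda W}\eta(t)\,dt .
\]
By positivity, $y(s)$ is bounded uniformly in $s$, $j$ and $k$. So \eqref{eq:W} yields
\[
\|y(0)\|\leq C\big(e^{-s/4}+2^{-k}e^{Rs}\big),\qquad s\geq0 .
\]
Choosing $s$ with $e^{(R+1/4)s}=2^k$ we get $\|[F,x]_{jk}\|\leq C2^{-2rk}$. Lemma \ref{l:decay} gives the second bound $C2^{-(j-k)}$. We take the geometric mean of the two bounds with weights $1-r/2$ and $r/2$, and obtain
\[
\|[F,x]_{jk}\|\leq C2^{-rk}2^{-r(j-k)/2}=C2^{-r(j+k)/2}.
\]
The result now follows from Lemma \ref{l:module}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:positive}]
Proposition \ref{p:rate} and Corollary \ref{c:adm} give $(1)\Rightarrow(4)$, and $(4)\Rightarrow(3)$ is trivial. If $n$ is admissible, then $([F,x]^*[F,x])^{n+1}\in\m$. Thus $[F,x]$ vanishes in the $C^*$-algebra $\overline{\Nan+\K}/\K$, which proves $(3)\Rightarrow(2)$.

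Since $\theta$ is multiplicative, $\|\theta^n(x)\|^{1/n}$ is bounded for every $x\in\A$. By Proposition \ref{p:criterion}, condition (2) is therefore equivalent to positivity of $\theta$ with respect to $\|\cdot\|_{\ess}$. Finally, if $\overline\A\cap\K=\{0\}$, then the quotient map is injective on the $C^*$-algebra $\overline\A$, hence isometric. In this case $(2)\Rightarrow(1)$.
\end{proof}

\section{Example 1: A twist with no index theory}\label{s:ex1}
In the remaining sections $\N=\mathcal L(\Hi)$ and $\phi=\Tr$. The modular group is trivial, $\m$ is the trace class, and every unitary is right $\B$-modular. We put
\[
s_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad s_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]

Our first example is elementary. It uses a twist of order two, somewhat like the flips studied in \cite{LM}.

\begin{proof}[Proof of Theorem \ref{t:nogo}(1)]
Let $\A=M_2(\cc[z,z^{-1}])$ act on $L^2(S^1)\otimes\cc^2$, where $z=e^{it}$. Put
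\[
D_0=-i\frac{d}{dt}+\frac12,\qquad D=D_0s_3,\qquad\theta(x)=s_3xs_3 .
\]
Then $d(x)=s_3[D_0,x]$ is bounded, and the triple is $p$-summable for all $p>1$. The twist also satisfies the condition $\theta(x^*)=\theta^{-1}(x)^*$ of \cite{CM}. On the diagonal matrices it restricts to an ordinary spectral triple.

We have $P=\diag(P_0,1-P_0)$, where $P_0$ is the Hardy projection. For $u_1=\diag(z,1)$ and $u_2=\diag(1,z)$ the Toeplitz operators are Fredholm, with
\[
\Ind(Pu_1P)=-1,\qquad\Ind(Pu_2P)=1 .
\]
But $u_2=s_1u_1s_1$, so the two unitaries have the same class in the algebraic $K_1$-group of $\A$. The pairing with a cyclic cocycle \cite[III.3]{Con}, or with a $K$-homology class, depends only on this class.
\end{proof}

We remark that $Ps_1P=0$, so the index of the unitary $s_1$ is not even defined. In agreement with Theorem \ref{t:positive} we have $e^{-s\theta}(s_1)=e^ss_1$.

\section{Example 2: Optimality of the degree}\label{s:ex2}
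In this section we complete the proof of Theorem \ref{t:main}. Fix $p\geq1$ and put
\[
\lambda_m=\big(m\log^2(m+2)\big)^{1/p},\qquad\Hi=\bigoplus_{m\geq1}\cc^2,\qquad D=\bigoplus_{m\geq1}\lambda_ms_3 .
\]
Then $\sum_m\lambda_m^{-q}$ is finite for $q=p$ and infinite for $q<p$. In each case below we exhibit a selfadjoint $x\in\A$ and determine the singular values of $[F,x]$. If they are not $(n+1)$-summable, then $[F,x]^{n+1}$ is not of trace class and $n$ is not admissible. The examples are odd. Even ones are obtained by passing to $D\otimes s_1$, with grading $1\otimes s_3$.

\subsection{Growth below $\pi$}
Take $\theta=\mathrm{Id}$, $x=\bigoplus_m\lambda_m^{-1}s_1$ and $\A=\cc[x]$. The growth is $0$, and the singular values of $[F,x]$ are $2\lambda_m^{-1}$. No degree with $n+1<p$ is admissible.

\subsection{A construction}
Let $f$ be an entire function which is real on $\rr$ and bounded on horizontal strips. Let $\A$ be the unital algebra of matrix valued functions generated by the complex translates of $x=f\cdot s_1$. Put $\beta_z(h)=h(\cdot+z)$ and $\theta=\beta_{-i}$. Given an increasing sequence $t_m\to\infty$ with $t_m=O(\log m)$, we represent $h\in\A$ by $\bigoplus_mh(-t_m)$.

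This representation is faithful. Indeed, the Blaschke condition for the points $-t_m$ in the strip $|\operatorname{Im}z|<b$ is $\sum_me^{-\pi t_m/(2b)}<\infty$, and it fails for large $b$. The image is a $*$-algebra, since $\beta_z(x)^*=\beta_{\bar z}(x)$, and the twist is analytic. We compute
\begin{equation}\label{eq:ex}
\begin{split}
d(\beta_z(x))&=\bigoplus_m\lambda_m\big(f(z-t_m)+f(z-t_m-i)\big)s_3s_1,\\
[F,x]&=\bigoplus_m2f(-t_m)s_3s_1 .
\end{split}
\end{equation}
We have the Leibniz rule $d(hh')=d(h)h'+\theta(h)d(h')$, and the orbits are bounded. It therefore suffices to check boundedness and growth of the twisted commutators on the generators $\beta_z(x)$.

We shall use the function
\[
f_0(z)=e^{\pi z}\int_z^{+\infty}e^{-w^2}\,dw .
\]
It satisfies $f_0(-t)\sim\sqrt\pi\,e^{-\pi t}$ as $t\to+\infty$, and $f_0(z)+f_0(z-i)=e^{\pi z}\int_z^{z-i}e^{-w^2}dw$. On each horizontal strip, with $\xi=\operatorname{Re}z$, we have
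\begin{equation}\label{eq:f0}
|f_0(z)|\leq Ce^{-\pi|\xi|},\qquad|f_0(z)+f_0(z-i)|\leq Ce^{\pi\xi-\xi^2}.
\end{equation}

\subsection{Growth above $\pi$}
Let $\kappa>\pi$. Take $f=f_0$ and define $t_m$ by $\lambda_m=e^{\kappa t_m}$. For $z$ on a fixed horizontal line, \eqref{eq:ex} and \eqref{eq:f0} give
\[
\|d(\beta_z(x))\|\leq Ce^{\kappa\operatorname{Re}z}\sup_{\xi\in\rr}e^{(\pi-\kappa)\xi-\xi^2}.
\]
So the twist has growth $\kappa$. The singular values of $[F,x]$ are comparable to $\lambda_m^{-\pi/\kappa}$. No degree with $n+1<p\kappa/\pi$ is admissible.

\subsection{Growth equal to $\pi$}
Take $f(z)=zf_0(z)$ and define $t_m$ by $\lambda_m=e^{\pi t_m}$. On horizontal strips,
\[
|f(z)+f(z-i)|=\big|z\big(f_0(z)+f_0(z-i)\big)-if_0(z-i)\big|\leq Ce^{\pi\xi}.
\]
So the twist has growth $\pi$. The singular values of $[F,x]$ are comparable to $\lambda_m^{-1}\log\lambda_m$. Their $p$-th powers are comparable to $(\log m)^{p-2}/m$, which is not summable. No degree with $n+1\leq p$ is admissible.

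\subsection{Faster growth}
Take $f=f_0$ and define $t_m>0$ by $\lambda_m=e^{t_m^2/2}$. By \eqref{eq:ex} and \eqref{eq:f0}, each $d(\beta_z(x))$ is still bounded. The singular values of $[F,x]$ are comparable to $\exp(-\pi\sqrt{2\log\lambda_m})$, which is not $q$-summable for any $q$. No degree is admissible. This finishes the proof of Theorem \ref{t:main}.

\section{Example 3: Two Dirac operators for one twist}\label{s:ex3}
We finish by showing that the criterion of Theorem \ref{t:positive} has no analogue for arbitrary twists.

\begin{proof}[Proof of Theorem \ref{t:nogo}(2)]
Let $Z=\{\pm2^m\mid m\in\zz\}$. Let $\mathcal G$ be the algebra of holomorphic functions $g$ on $\cc\setminus\{0\}$ such that
\[
g(2w)=g(-w),\qquad w\in Z .
\]
It is invariant under $g\mapsto g(2^{\pm1}\cdot)$ and under the involution $g^*(w)=\overline{g(1/\bar w)}$. The set $Z$ has no limit point in $\cc\setminus\{0\}$. By the interpolation theorem for holomorphic functions \cite[Theorem 15.13]{Rud}, there is a $g_0$ with $g_0(\pm2^m)=\pm(-1)^m$. This function belongs to $\mathcal G$.

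On $\Hi_1=\ell^2(\nn_0\times\nn_0)$ define $D_1\delta_{k,m}=2^{k+m}\delta_{k,m}$. Let $T_g$ be the Toeplitz operator with symbol $g|_{S^1}$, acting in the first variable. Let $\A$ be the $*$-algebra generated by the $T_g$ with $g\in\mathcal G$. Comparing matrix entries shows that $T_gD_1^{-1}=D_1^{-1}T_{g(2\,\cdot)}$. Hence $\A$ preserves the domain of $D_1$, and conjugation by $D_1$ defines an automorphism $\theta$ of $\A$ with $d=0$. Since $D_1>0$, this first triple is Lipschitz regular.

Let $\mathfrak s:\A\to\mathcal G$ be the symbol homomorphism. It satisfies $|\mathfrak s(x)(\pm1)|\leq\|x\|$ and $\mathfrak s(\theta(x))=\mathfrak s(x)(2\,\cdot)$. On $\Hi_2=\cc^2\otimes\Hi_1$ put
\[
\rho(x)=\diag\big(\mathfrak s(x)(1),\mathfrak s(x)(-1)\big)\otimes1,\qquad D_2=s_1\otimes D_1 .
\]
By the definition of $\mathcal G$, applying $\theta$ exchanges the two diagonal entries of $\rho(x)$. Thus $D_2\rho(x)=\rho(\theta(x))D_2$. The second triple is given by the representation $x\mapsto x\oplus\rho(x)$ and the operator $D_1\oplus D_2$, and it also has $d=0$.

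Both triples are $p$-summable for all $p$. In both of them the norm and the essential norm of $x$ equal $\|x\|$, because the representation on $\Hi_1$ has infinite multiplicity and $\|\rho(x)\|\leq\|x\|$. But in the second triple the commutator of the phase with $T_{g_0}$ has the direct summand $[s_1,s_3]\otimes1$, which is not compact.
\end{proof}

In this example $\theta$ is the restriction to $\A$ of the analytic continuation of the gauge action on the Toeplitz algebra. So in Theorem \ref{t:main} it is essential that the whole group $\{\beta_z\}$ acts on an algebra with bounded twisted commutators.

\begin{thebibliography}{Kaa21}

\bibitem[ASS]{ASS} J.~Avron, R.~Seiler and B.~Simon, \emph{The index of a pair of projections}, J. Funct. Anal. \textbf{120} (1994), 220--237.

\bibitem[CPR]{CPR} A.~L.~Carey, J.~Phillips and A.~Rennie, \emph{Twisted cyclic theory and an index theory for the gauge invariant KMS state on Cuntz algebras}, arXiv:0801.4605.

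\bibitem[Con]{Con} A.~Connes, \emph{Noncommutative geometry}, Academic Press, 1994.

\bibitem[CM]{CM} A.~Connes and H.~Moscovici, \emph{Type III and spectral triples}, arXiv:math/0609703.

\bibitem[GMR]{GMR} M.~Goffeng, B.~Mesland and A.~Rennie, \emph{Untwisting twisted spectral triples}, arXiv:1903.02463.

\bibitem[Kaa11]{Kaa11} J.~Kaad, \emph{On modular semifinite index theory}, arXiv:1111.6546.

\bibitem[Kaa21]{Kaa21} J.~Kaad, \emph{The unbounded Kasparov product by a differentiable module}, J. Noncommut. Geom. \textbf{15} (2021), 423--487.

\bibitem[LM]{LM} G.~Landi and P.~Martinetti, \emph{On twisting real spectral triples by algebra automorphisms}, arXiv:1601.00219.

\bibitem[MR]{MR} A.~Masters and A.~Rennie, \emph{Conformal transformations and equivariance in unbounded KK-theory}, arXiv:2412.17220.

\bibitem[McI]{McI} A.~McIntosh, \emph{Counterexample to a question on commutators}, Proc. Amer. Math. Soc. \textbf{29} (1971), 337--340.

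\bibitem[PT]{PT} G.~K.~Pedersen and M.~Takesaki, \emph{The Radon--Nikodym theorem for von Neumann algebras}, Acta Math. \textbf{130} (1973), 53--87.

\bibitem[PW]{PW} R.~Ponge and H.~Wang, \emph{Index map, $\sigma$-connections, and Connes--Chern character in the setting of twisted spectral triples}, Kyoto J. Math. \textbf{56} (2016), arXiv:1310.6131.

\bibitem[PS]{PS} D.~Potapov and F.~Sukochev, \emph{Unbounded Fredholm modules and double operator integrals}, arXiv:0808.2854.

\bibitem[RSY]{RSY} A.~Rennie, A.~Sitarz and M.~Yamashita, \emph{Twisted cyclic cohomology and modular Fredholm modules}, SIGMA \textbf{9} (2013), 051.

\bibitem[Rud]{Rud} W.~Rudin, \emph{Real and complex analysis}, third edition, McGraw--Hill, 1987.

\bibitem[Tak]{Tak} M.~Takesaki, \emph{Theory of operator algebras II}, Springer, 2003.

\bibitem[vD]{vD} A.~Van Daele, \emph{A new approach to the Tomita--Takesaki theory of generalized Hilbert algebras}, J. Funct. Anal. \textbf{15} (1974), 378--393.

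\end{thebibliography}

\end{document}
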